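\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
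\DeclareMathOperator{\coker}{coker}

\title{Exact Lagrangian immersions with the fewest double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed oriented manifold of even dimension $n\geq 4$ and Euler characteristic $\chi>0$ which has exact Lagrangian immersions in $\CC^n$, Ekholm, Eliashberg, Murphy and Smith showed that the least number of double points is $\chi/2$ or $\chi/2+2$. We decide between the two values for all spin manifolds of dimension $6$ and $8$. Up to connected sum with a homotopy sphere, we also decide for stably parallelizable manifolds of every even dimension $n\geq 6$. In dimension $8$ the answer depends on the smooth structure, because an immersion with $\chi/2$ double points is forced to have a generating function.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The problem of minimizing the number of double points of an immersion goes back to Whitney. Its Lagrangian version begins with Gromov's theorem that an exact Lagrangian immersion of a closed manifold in $\CC^n$ always has a double point \cite{Gromov}. A conjecture attributed to Arnol'd predicted that there are at least half as many double points as the sum of the Betti numbers. This is true when the contact homology algebra has an augmentation \cite{EES2}, but false in general \cite{EEMS}.

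Let us recall what is known. Throughout, $L$ is a closed connected oriented manifold of even dimension $n\geq 6$. It has exact Lagrangian immersions in $\CC^n$ if and only if $TL\otimes\CC$ is trivial. In that case we write $s(L)$ for the least number of double points of a self-transverse one. Counting double points with signs gives $s(L)\geq|\chi(L)|/2$. Ekholm, Eliashberg, Murphy and Smith \cite[Thm.~1.1]{EEMS} proved that equality holds if $\chi(L)<0$, and that
\begin{equation}\label{eq:dichotomy}
s(L)=\tfrac12\chi(L)\quad\text{or}\quad s(L)=\tfrac12\chi(L)+2\qquad\text{if }\chi(L)\geq 0.
\end{equation}
They left open which value is taken. For $\chi=0$ it is the second, by Gromov's theorem. For $\chi=2$, Ekholm and Smith \cite{ES1,ES2} showed that it is the first only if $L$ is diffeomorphic to the standard sphere. They did so by building a parallelizable filling of $L$ out of moduli spaces of perturbed holomorphic discs.

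\vspace{2mm}

We allow any $\chi>0$. Say that $L$ \emph{has even cells} if it is simply connected and $H_i(L;\Z)=0$ for all odd $i$. By Poincar\'e duality the homology is then free, so $L$ is homotopy equivalent to a CW complex with cells of even dimension. Our first result solves the problem up to homeomorphism for stably parallelizable manifolds.

\begin{thmintro}\label{thm:homeo}
Let $L$ be stably parallelizable, with $\chi(L)>0$.
\begin{enumerate}
\item If $L$ does not have even cells, then $s(L)=\chi(L)/2+2$.
\item If $L$ has even cells, then $s(L\#\Sigma)=\chi(L)/2$ for some homotopy sphere $\Sigma$. If moreover $L$ bounds a parallelizable manifold, then $s(L)=\chi(L)/2$.
\end{enumerate}
\end{thmintro}

Our main result determines the effect of the smooth structure in the first two dimensions.

\begin{thmintro}\label{thm:main}
Let $L$ be a spin manifold of dimension $6$ or $8$, with $TL\otimes\CC$ trivial and $\chi(L)>0$. Then $s(L)=\chi(L)/2$ if $L$ has even cells and bounds a parallelizable manifold, and $s(L)=\chi(L)/2+2$ otherwise.
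\end{thmintro}

In dimension $6$ the bounding condition follows from the others. In dimension $8$, if $L$ has even cells and $\Sigma^8$ is the exotic sphere, then exactly one of $L$ and $L\#\Sigma^8$ satisfies it. For example,
\[s(S^4\times S^4)=2,\qquad s\big((S^4\times S^4)\#\Sigma^8\big)=4.\]

The same condition gives the answer in every dimension, if we only count immersions with a generating function.

\begin{thmintro}\label{thm:gf}
The manifold $L$ has a Legendrian embedding in $J^1\R^n$ with a tame generating function and exactly $\chi(L)/2$ Reeb chords, all transverse, if and only if $L$ has even cells and bounds a parallelizable manifold.
\end{thmintro}

These results do not settle \eqref{eq:dichotomy} in general. Without the spin hypothesis we obtain only a necessary condition (Proposition~\ref{prop:topology}) and a sufficient one (Proposition~\ref{prop:handlebody}). In dimension $10$ and higher we do not know whether the bounding condition is necessary.

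\vspace{2mm}

Let us describe the proof of Theorem~\ref{thm:main}. An immersion has $\chi/2$ double points exactly when all Reeb chords of its Legendrian lift have even degree. The crossing obstructions of Courte and Shende \cite{CS} then vanish over $\Z$, so the lift carries a simple sheaf of $\Z$-modules. Over the sphere spectrum $\S$ the obstructions lie in odd stable stems and need not vanish. We show that, by parity, they can be removed by changing the microlocalization of the sheaf. In the stems $1,3,5,7$ the $J$-homomorphism is onto, so the changes come from vector bundles. The classification theorem of \cite{CS} now produces a generating function, and an elementary argument turns it into a parallelizable filling. Generating functions have been used to constrain framed bordism classes of embedded Lagrangian spheres in cotangent bundles by \'Alvarez-Gavela \cite{AG}.

The immersions themselves are built with the ambient surgery of Dimitroglou Rizell \cite{DR}. The homological part of Theorem~\ref{thm:homeo}(1) is a direct consequence of \cite{EES2}. For the fundamental group we use coefficients in the group ring, as Damian \cite{Damian} and Ekholm--Smith \cite{ES2} did in Floer theory.

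Examples and open questions are in Section~\ref{sec:examples}.

\section{Legendrian lifts}

After a small perturbation, a self-transverse exact Lagrangian immersion of $L$ lifts to a Legendrian embedding, with image $\Lambda\subset J^1\R^n=\CC^n\times\R$. Double points correspond to Reeb chords of $\Lambda$. Perturbing again, we may assume that $\Lambda$ is real analytic, that its chords have distinct lengths, and that their endpoints project to smooth points of the front lying on a single sheet.

A chord $c$ has a degree $|c|$, normalized so that the chord of the standard $n$-dimensional unknot has degree $n$. It is an integer if the Maslov class vanishes. It is always defined modulo $2$, since $L$ is oriented. For even $n$ one has \cite[\S3]{EES1}
\[\sum_c(-1)^{|c|}=\tfrac12\chi(L).\]

\begin{dfn}
We call $\Lambda$ \emph{even} if all its chords have even degree, or equivalently if it has exactly $\chi(L)/2$ chords.
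\end{dfn}

\begin{thm}[Ekholm--Etnyre--Sullivan \cite{EES2}]\label{thm:EES}
Let $\F=\F_2$, or let $\F$ be any prime field if $L$ is spin. If the contact homology algebra of $\Lambda$ has an augmentation over $\F$, then $\Lambda$ has at least $\frac12\dim H_*(L;\F)$ chords.
\end{thm}

\begin{cor}\label{cor:homology}
If $\Lambda$ is even, then $H_i(L;\F_2)=0$ for odd $i$, and the Maslov class vanishes. If $L$ is also spin, then $H_i(L;\Z)=0$ for odd $i$.
\end{cor}
\begin{proof}
The algebra is concentrated in even degrees, so its differential is zero and it has an augmentation. Hence $\dim H_*(L;\F)\leq\chi(L)$, and the odd homology with coefficients in $\F$ vanishes. By universal coefficients, the case $\F=\F_2$ gives $H^1(L;\Z)=0$, and all prime fields together give the last claim.
\end{proof}

\section{Sheaves}

\subsection{Recollections}

For a commutative ring spectrum $R$, let $\Sh_\Lambda(R)$ be the stable category of compactly supported sheaves of $R$-modules on $\R^n\times\R$ whose microsupport, away from the zero section, lies in the cone over $\Lambda$. Such sheaves vanish on the unbounded component of the complement of the front. The category is closed under limits, colimits and change of scalars.

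Suppose that the stable Gauss map $L\to U/O$ is given a null-homotopy, or that $R=\F_2$ and the Maslov class vanishes. Microsheaves along $\Lambda$ are then identified with local systems \cite{Guillermou,Jin,NS}, and microlocalization is an exact functor
\[\mu:\Sh_\Lambda(R)\to\Loc(L;R),\]
compatible with extension and restriction of scalars. The stalks of $\mu F$ are the \emph{microstalks} of $F$. At a smooth point of the front, the microstalk is a shift of the fiber of a restriction map between two open sets which do not depend on $F$. In particular it commutes with limits. We call $F$ \emph{simple} if its microstalks are isomorphic to $R$.

We write $T_t$ for translation by $t$ in the last coordinate.

\subsection{Existence}

The next statement combines Guillermou's doubling with the crossing obstruction of Courte and Shende. It is implicit in \cite[\S6]{CS}.

\begin{prop}\label{prop:exist}
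Let $k$ be $\Z$ or $\F_2$, and let $E$ be a local system of free $k$-modules on $L$, of any rank. If $\Lambda$ has no chord of degree $1$, then $E\simeq\mu F$ for some $F\in\Sh_\Lambda(k)$.
\end{prop}
\begin{proof}
For small $t>0$ there is a compactly supported sheaf with microsupport in $\Lambda\cup T_t\Lambda$, whose microlocalization is $E$ along $\Lambda$ and a shift of $E$ along $T_t\Lambda$ \cite{Guillermou}, \cite[\S7]{NS}. Let $t$ increase. While $t$ is not the length of a chord, $\Lambda\cup T_t\Lambda$ moves by a Legendrian isotopy, and the sheaf follows it \cite{GKS}.

When $t$ passes the length of a chord $c$, two sheets cross. By \cite[\S5.4 and \S6]{CS}, the only obstruction to continuing the sheaf is a morphism $E_x\to E_y[1-|c|]$ in the derived category of $k$, where $x,y$ are the endpoints of $c$. It vanishes, since $E_x$ is free and $|c|\neq1$.

For large $t$ the two fronts lie in disjoint balls, and the sheaf is a direct sum accordingly. Take $F$ to be the lower summand.
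\end{proof}

\subsection{The filtration by chords}

The following is a form of the Morse inequalities for sheaves; compare \cite{Ike,Li1}.

\begin{prop}\label{prop:filtration}
Suppose that $\Lambda$ has $r$ chords. There are integers $d_1,\dots,d_{2r}$, depending only on $\Lambda$, with the following property. Let $k$ be $\Z$ or $\F_2$. Let $F,G\in\Sh_\Lambda(k)$, where $\mu F$ is constant with stalk $k$ and $\mu G=E$ is a local system of ordinary $k$-modules with stalk $V$. Then the source of
\[\mu:\Hom(F,G)\to C^*(L;E)\]
is an iterated extension of $V[-d_1],\dots,V[-d_r]$, and its cone is an iterated extension of $V[-d_{r+1}],\dots,V[-d_{2r}]$.
\end{prop}
\begin{proof}
Put $H(t)=\Hom(F,T_tG)$. For each $t$ and small $\epsilon>0$, we have $H(t)\simeq H(t+\epsilon)$ and the Sato triangle \cite[\S4]{KL}
\[H(t-\epsilon)\to H(t)\to\Gamma\big(J^1\R^n;\mu hom(F,T_tG)\big).\]
For $t=0$ the last term is $C^*(L;E)$ and the second map is $\mu$. For $t\neq0$ the last term is zero, unless $|t|$ is the length of a chord. In that case $\Lambda$ and $T_t\Lambda$ meet cleanly at one point. The last term is then the Hom between the two microstalks, which is $V$, up to a shift given by a Maslov index \cite[\S7.5]{KS}.

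For large $|t|$ the supports of $F$ and $T_tG$ are disjoint, so $H(t)=0$. Thus $H(0)$ is built from the $r$ jumps at positive times, and $H(-\epsilon)$ from the $r$ jumps at negative times.
\end{proof}

\begin{cor}\label{cor:injective}
If $\Lambda$ is even, then all $d_i$ are even. Consequently, for $F$ and $G$ as above, $\Ext^j(F,G)\to H^j(L;E)$ is injective for all $j$.
\end{cor}
\begin{proof}
By Corollary~\ref{cor:homology} and Proposition~\ref{prop:exist}, there is $F\in\Sh_\Lambda(\F_2)$ with $\mu F$ constant of rank one. Taking $G=F$ gives
\[\sum_{i=1}^{2r}(-1)^{d_i}=\chi(L)=2r.\]
So every $d_i$ is even. For general $F$ and $G$, the source and the cone of $\mu$ therefore have no odd cohomology, and the long exact sequence gives the claim.
\end{proof}

\begin{prop}\label{prop:topology}
If $\Lambda$ is even, then $L$ is simply connected and has no odd homology modulo $2$. If $L$ is also spin, it has even cells.
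\end{prop}
\begin{proof}
In view of Corollary~\ref{cor:homology}, it remains to treat $\pi=\pi_1L$. Let $E$ be any local system of $\F_2$-vector spaces, with stalk $V$. Proposition~\ref{prop:exist} lets us apply Proposition~\ref{prop:filtration} to it. Since the $d_i$ are even, $H^0(L;E)\cong V^m$, where $m$ is the number of $i$ with $d_i=0$. The constant system of rank one shows that $m=1$. Now take $E=\F_2[\pi]$. Its space of invariants has dimension at most $1$, so $\pi$ is trivial.
\end{proof}

\subsection{Lifting to the sphere spectrum}

Let $\S_j=\tau_{\leq j}\S$, so that $\S_0=\Z$, and put $\S_\infty=\S$. Local systems with stalk $\S_j$ are classified by $BGL_1(\S_j)=\tau_{\leq j+1}BG$, where $BG$ classifies stable spherical fibrations. This space receives the $J$-homomorphism from $BO$.

\begin{lem}\label{lem:linear}
Suppose that $L$ has even cells and $n\leq8$. For $0\leq j\leq\infty$, every map $L\to BGL_1(\S_j)$ lifts to $BO$.
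\end{lem}
\begin{proof}
It suffices to show that the fiber $\Phi$ of $BO\to BGL_1(\S_j)$ has $\pi_i\Phi=0$ for $i=1,3,5,7$. Consider
\[\pi_{i+1}BO\to\pi_{i+1}BGL_1(\S_j)\to\pi_i\Phi\to\pi_iBO\to\pi_iBGL_1(\S_j).\]
The first map is onto, because $J:\pi_iO\to\pi_i\S$ is onto for these $i$. The last map is an isomorphism for $i=1$, and its source is zero for $i=3,5,7$.
\end{proof}

\begin{prop}\label{prop:lift}
Suppose that $\Lambda$ is even, that its stable Gauss map is null-homotopic, and that $n\leq8$. Then $\Sh_\Lambda(\S)$ contains a simple sheaf.
\end{prop}
\begin{proof}
The manifold $L$ is stably parallelizable, so it has even cells by Proposition~\ref{prop:topology}. Proposition~\ref{prop:exist} gives a simple sheaf $F_0$ over $\S_0$. We construct simple sheaves $F_j$ over $\S_j$, with maps $F_j\to F_{j-1}$ which induce the truncation $\S_j\to\S_{j-1}$ on microstalks.

Let $j\geq1$, let $V=\pi_j\S$, and let $A=\Z\oplus V[j+1]$ be the trivial square-zero extension. There is a pullback of commutative ring spectra over $\Z$,
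\[\S_j\simeq\S_{j-1}\times_A\Z,\]
in which $\Z\to A$ is the trivial section \cite[\S7.4.1]{Lurie}. For a sheaf or local system $X$ of $\S_{j-1}$-modules, write $X_A$ and $X_\Z$ for its extensions of scalars. Restricting along $\Z\to A$, we get a triangle of $\Z$-modules
\[X_\Z\otimes_\Z V[j+1]\to X_A\to X_\Z,\]
with class $o(X)\in\Ext^{j+2}(X_\Z,X_\Z\otimes_\Z V)$. If $X$ is extended from $\S_j$, then $X_A\simeq X_\Z\otimes_\Z A$ over $X_\Z$, so $o(X)=0$.

Take $X=F_{j-1}$. By Lemma~\ref{lem:linear}, the local system $\mu X$ is extended from $\S$. Hence $\mu(o(X))=o(\mu X)=0$. The local system $\mu X_\Z$ is constant, as $L$ is simply connected. We may therefore apply Corollary~\ref{cor:injective} with $F=X_\Z$ and $G=X_\Z\otimes_\Z V$, and we find $o(X)=0$.

Choose a $\Z$-linear splitting $X_\Z\to X_A$, and put
\[F_j=X\times_{X_A}X_\Z\in\Sh_\Lambda(\S_j).\]
On microstalks, the splitting is a $\Z$-linear map $\Z\to A$ which takes $1$ to $1\in\pi_0A=\Z$. It is thus homotopic to the trivial section. So the microstalk of $F_j$ is $\S_{j-1}\times_A\Z=\S_j$, and the projection $F_j\to X$ is as required.

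Finally, $\lim_jF_j$ lies in $\Sh_\Lambda(\S)$ and has microstalk $\lim_j\S_j=\S$.
\end{proof}

\begin{rem}
We do not prescribe $\mu F_j$. It is determined by the splitting, and may differ from a given lift of $\mu F_{j-1}$. This freedom is what absorbs the crossing obstructions in the odd stems.
\end{rem}

\section{Generating functions}

\subsection{From sheaves to generating functions}

We use the definitions of \cite{CS}. A function $f:\R^n\times\R^N\to\R$ is \emph{tame} if there are a smooth $a:\R^n\to(0,\infty)$ and a closed set $K$, proper over $\R^n$, such that $(x,v)\mapsto(x,f(x,v))$ restricts to fiber bundles
\[\{|f|\geq a\}\to\{|z|\geq a\},\qquad\{|f|\leq a\}\setminus K\to\{|z|\leq a\}.\]
Functions linear at infinity are tame. We say that $f$ \emph{generates} $\Lambda$ if $\del_vf$ is transverse to $0$ and $(x,v)\mapsto(x,\del_xf,f)$ maps $\Sigma_f=\{\del_vf=0\}$ diffeomorphically onto $\Lambda$.

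We need the existence part of their classification.

\begin{thm}[Courte--Shende {\cite[Thm.~1]{CS}}]\label{thm:CS}
Let $\Lambda\subset J^1\R^n$ be a closed Legendrian, with a null-homotopy of its stable Gauss map. Let $F\in\Sh_\Lambda(\S)$ be simple. If the map $L\to BG$ classifying $\mu F$ lifts to $BO$, then $\Lambda$ has a tame generating function.
\end{thm}

\begin{cor}\label{cor:gfexists}
If $\Lambda$ is even, $L$ is spin and $n\leq8$, then $\Lambda$ has a tame generating function.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:topology}, $L$ has even cells. The composite of the Gauss map with $U/O\to BO$ classifies the stable tangent bundle, and $\pi_2(U/O)\to\pi_2BO$ is an isomorphism. As $L$ is spin, the Gauss map is null-homotopic on the $2$-skeleton. Since $\pi_i(U/O)=0$ for $i=4,6,8$, it is null-homotopic. Now apply Proposition~\ref{prop:lift}, Lemma~\ref{lem:linear} with $j=\infty$, and Theorem~\ref{thm:CS}.
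\end{proof}

\subsection{From generating functions to fillings}

The next result holds in every dimension and for any number of chords. It is immediate when $f$ is linear outside a compact subset of $\R^n\times\R^N$. In general it is close to Waldhausen's theorem that the derivative map from stable pseudoisotopies to stable homotopy is null \cite{Waldhausen}. We give a direct proof.

\begin{prop}\label{prop:bounds}
A closed Legendrian in $J^1\R^n$ with a tame generating function bounds a parallelizable manifold.
\end{prop}
\begin{proof}
Dividing $f$ by $a$ does not change $\Sigma_f$, so we assume $a=1$. Let $B\subset\R^n$ be a closed ball whose interior contains the projection of $\Sigma_f$. We work in $E=B\times\R^N$.

\emph{The flow.} Trivialize the two bundles in the definition of tameness. This gives vertical vector fields $X_\infty$ on $\{|f|\geq1\}$ and $X_0$ on $\{|f|\leq1\}\setminus K$. Both have $df=1$, and their trajectories exist as long as $f$ stays in the given range. Choose a compact neighborhood $K'$ of $K\cap\{|f|\leq1\}$ in $\{|f|\leq1\}$. Choose a vertical vector field $X$ on $\{|f|\leq1\}$ which equals $X_0$ outside $K'$, vanishes on $\Sigma_f$, and has $df(X)>0$ elsewhere. Both $X$ and $X_\infty$ are transverse to the levels $f=\pm1$, so together they define a continuous complete flow $\varphi_t$ on $E$.

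Let $C$ be the union of $K'$ and the trajectories of $X_0$ through the frontier of $K'$. It is compact, and every point of $\{|f|\leq1\}\setminus C$ lies on a trajectory crossing from $f=-1$ to $f=1$. So a half-trajectory which stays in $\{|f|\leq1\}$ stays in $C$, and must accumulate on $\Sigma_f$.

Over a point of $\del B$, every trajectory therefore runs from $f=-\infty$ to $f=+\infty$. The fibers of
\[E_+=\{f>1\},\qquad E_-=\{f<-1\}\]
over such a point are then homotopy equivalent to $\R^N$. Hence $E_\pm\to B$ are bundles with contractible fibers.

\emph{The derivative at infinity.} Choose a ball $D\subset\R^N$ with $C\subset B\times\operatorname{int}D$, and put $S=\del(B\times D)$. We claim that
\[\sigma=\del_vf/|\del_vf|:S\to S^{N-1}\]
is null-homotopic. Consider
\[P=\{(x,v,w)\in E\times_BE\ :\ f(x,v)<f(x,w)\},\qquad\rho(x,v,w)=\frac{w-v}{|w-v|}.\]
For $t>0$, define $g_t:S\to P$ by $g_t(y)=(\varphi_{-t}y,\varphi_ty)$. For small $t$, the vector $\rho(g_t(y))$ has positive inner product with $\sigma(y)$ for all $y\in S$. So $\rho\circ g_t$ is homotopic to $\sigma$ for every $t$.

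No point of $S$ has its whole trajectory in $\{|f|\leq1\}$. By compactness, for large $t$ the image of $g_t$ lies in the union of the open sets
\[P_+=\{f(x,w)>1\}\subset P,\qquad P_-=\{f(x,v)<-1\}\subset P.\]
Flowing $w$ forward preserves $P_+$, and carries any compact subset of $E\times_BE_+$ into $P_+$. So $P_+$ is weakly equivalent to $E\times_BE_+$, which is contractible. The same holds for $P_-$. The intersection $P_+\cap P_-=E_-\times_BE_+$ is contractible too. Hence $P_+\cup P_-$ is weakly contractible, which proves the claim.

\emph{The filling.} By the claim, $\del_vf|_S$ extends to a nowhere zero map $B\times D\to\R^N$. Join this map to $\del_vf$ by a generic homotopy fixed on $S$. The zero set of the homotopy is a compact submanifold of $B\times D\times[0,1]$, with trivial normal bundle and boundary $\Sigma_f$. It is stably parallelizable, and it is parallelizable once we discard its closed components.
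\end{proof}

\section{The surgery construction}

\subsection{Even handlebodies}

\begin{dfn}
An \emph{even handlebody} is a compact $(n+1)$-manifold $W$ obtained from a ball by attaching handles whose indices are even and lie between $2$ and $n-2$.
\end{dfn}

Counting the ball, $W$ has $\chi(W)=\chi(\del W)/2$ handles. The groups $H_*(W)$ are free and lie in even degrees, while $H_*(W,\del W)$ are free and lie in odd degrees. So $H_*(\del W)$ is free and lies in even degrees. In particular,
\begin{equation}\label{eq:K}
[W,U]=[\del W,U]=0.
\end{equation}

\begin{lem}\label{lem:surgery}
Let $L$ be stably parallelizable, with even cells. There is a homotopy sphere $\Sigma$ such that $L\#\Sigma$ bounds a parallelizable even handlebody. If $L$ bounds a parallelizable manifold, we may take $\Sigma=S^n$.
\end{lem}
\begin{proof}
Fix a stable framing of $L$, one which bounds if possible. We do framed surgeries as in \cite[\S\S5--7]{KM}. Suppose that $L$ is not a homotopy sphere, and let $k>0$ be least with $H_k(L)\neq0$. Then $k$ is even, $2\leq k\leq n/2$, and $\pi_kL=H_k(L)$.

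If $k<n/2$, choose any primitive class in $H_k(L)$. If $k=n/2$, choose a primitive class of square zero, which exists because the signature vanishes. In both cases the class is represented by an embedded sphere with trivial normal bundle. We can do a framed surgery on it, since $\pi_kSO(n-k)\to\pi_kSO$ is onto. For $k=n/2$, both statements use that $k$ is even.

As the class is primitive, the surgery removes one summand $\Z$ in degree $k$ and one in degree $n-k$, and changes no other homology. So the new manifold again has even cells. After finitely many steps we reach a homotopy sphere $\Sigma'$.

Read backwards, the trace of these surgeries is obtained from $\Sigma'\times[0,1]$ by attaching handles of even indices $n-k\leq n-2$. We may assume that they avoid a disc of $\Sigma'$. Take the connected sum with $\Sigma=-\Sigma'$ along that disc, and fill in $\Sigma'\#\Sigma=S^n$ by a ball. This gives an even handlebody $W$ with boundary $L\#\Sigma$. The part of the trace lying over the complement of the disc is stably parallelizable, and its inclusion in $W$ is a homotopy equivalence. So $W$ is parallelizable.

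If the framing of $L$ bounds, then $\Sigma'$ bounds a parallelizable manifold. Being of even dimension $n\geq6$, it is then standard, by \cite[Thm.~5.1]{KM} and the $h$-cobordism theorem.
\end{proof}

\subsection{One chord for each handle}

Identify the contact distribution of $J^1\R^n$ with the trivial bundle $\CC^n$. Let $S\subset\Lambda$ be an embedded $(l-1)$-sphere with a normal frame $\nu_1,\dots,\nu_{n+1-l}$ in $\Lambda$. An \emph{isotropic surgery disc} for $S$ consists of:
\begin{itemize}
\item an embedded isotropic $l$-disc $D$, which meets $\Lambda$ only in $\del D=S$ and leaves it in the direction $i\nu_1$;
\item a trivialization of the symplectic normal bundle of $D$ extending $\nu_2,\dots,\nu_{n+1-l}$.
\end{itemize}

\begin{thm}[Dimitroglou Rizell {\cite[\S4]{DR}}]\label{thm:DR}
An isotropic surgery disc gives a Legendrian $\Lambda_S$, diffeomorphic to the result of surgery on $S$, and an exact Lagrangian cobordism from $\Lambda$ to $\Lambda_S$, diffeomorphic to the trace. If $l<n$ and no chord of $\Lambda\cup D$ has an endpoint on $D$, then $\Lambda_S$ can be chosen to have the chords of $\Lambda$ and exactly one more, which is transverse.
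\end{thm}

\begin{prop}\label{prop:handlebody}
Let $W$ be an even handlebody with $TW\otimes\CC$ trivial. Then $\del W$ has an even Legendrian embedding in $J^1\R^n$, with an exact Lagrangian filling diffeomorphic to $W$.
\end{prop}
\begin{proof}
We show by induction that there is such an embedding with one chord for each handle. For the ball, take the standard unknot and its Lagrangian disc.

Suppose that $W$ is obtained from $W'$ by attaching a handle of index $l$ along a framed sphere $S$, and that $\del W'$ has been embedded as $\Lambda$. The Legendrian embedding trivializes $T\Lambda\otimes\CC$. By \eqref{eq:K}, this trivialization is stably homotopic to the restriction of a trivialization of $TW\otimes\CC$. So it extends stably over the core of the handle.

Choose an isotropic collar leaving $S$ in the direction $i\nu_1$, and parametrize it as a collar of $\del D^l$. The coordinate frame of $D^l$, followed by $\nu_2,\dots,\nu_{n+1-l}$, gives a map $S\to GL_n(\CC)$. Stably, and up to a constant complex change of frame, this is the frame of the handle read in the above trivialization. So the map is stably null-homotopic. Since $l-1<2n$, it is null-homotopic.

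A null-homotopy is a formal isotropic immersion of $D^l$ extending the collar, together with a trivialization of its symplectic normal bundle. By the relative $h$-principle for isotropic immersions \cite[\S16.1]{EM}, it is homotopic to a genuine one.

As $l<n$, general position makes the projection of the disc to $\CC^n$ an embedding which meets the projection of $\Lambda$ only along $S$. We may also keep $S$ away from the endpoints of chords. Theorem~\ref{thm:DR} now completes the induction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
If $s(L)=\chi(L)/2$, then $L$ has an even Legendrian embedding. Since $L$ is spin, it has even cells by Proposition~\ref{prop:topology}. Together with \eqref{eq:dichotomy}, this proves (1). Part (2) follows from Lemma~\ref{lem:surgery} and Proposition~\ref{prop:handlebody}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
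If $L$ has even cells and bounds a parallelizable manifold, apply Theorem~\ref{thm:homeo}(2). Conversely, suppose that $s(L)=\chi(L)/2$, and let $\Lambda$ be an even Legendrian embedding. Then $L$ has even cells by Proposition~\ref{prop:topology}. By Corollary~\ref{cor:gfexists}, $\Lambda$ has a tame generating function, so $L$ bounds a parallelizable manifold by Proposition~\ref{prop:bounds}. In all other cases, \eqref{eq:dichotomy} gives $s(L)=\chi(L)/2+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gf}]
Given such an embedding, $L$ bounds a parallelizable manifold by Proposition~\ref{prop:bounds}. It is then spin, and has even cells by Proposition~\ref{prop:topology}.

Conversely, Lemma~\ref{lem:surgery} and Proposition~\ref{prop:handlebody} give an even embedding of $L$, with an exact Lagrangian filling by a parallelizable even handlebody $W$. The stable Gauss map of the filling lifts to $U$, so it is null-homotopic by \eqref{eq:K}. By a theorem of Li \cite{Li2}, an exact filling with null-homotopic stable Gauss map has a generating function linear at infinity, and hence so does its Legendrian boundary.
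\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Dimensions six and eight}

Let $L$ be as in Theorem~\ref{thm:main}, with even cells. The argument of Corollary~\ref{cor:gfexists}, applied to the Gauss map of any Lagrangian immersion, shows that $L$ is stably parallelizable.

\begin{ex}
There are no exotic $6$-spheres. So a spin $6$-manifold as in Theorem~\ref{thm:main} has $s(L)=\chi(L)/2$ if and only if it is simply connected and $H_3(L;\Z)=0$. There are no exotic $12$-spheres either, so Theorem~\ref{thm:homeo} determines $s(L)$ for all stably parallelizable $12$-manifolds with $\chi>0$.
\end{ex}

\begin{ex}
Let $n=8$. Since $\pi_iSO=0$ for $i=2,4,6$, two stable framings of $L$ differ only on the top cell. So $L$ has a well-defined class in $\coker(J:\pi_8O\to\pi_8\S)\cong\Z/2$, which vanishes exactly when $L$ bounds a parallelizable manifold. The exotic sphere $\Sigma^8$ represents the nonzero class \cite{KM}. Therefore
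\[\{s(L),\,s(L\#\Sigma^8)\}=\{\tfrac12\chi(L),\,\tfrac12\chi(L)+2\}.\]
Taking for $L$ the connected sum of $g$ copies of $S^4\times S^4$, we get homeomorphic manifolds with $s=g+1$ and $s=g+3$, for every $g\geq0$. The case $g=0$ is contained in \cite{ES1}.
\end{ex}

\subsection{Higher dimensions}

\begin{ex}
A closed hypersurface of $\R^{n+1}$ bounds a parallelizable manifold. If it has $\chi>0$, it thus attains $\chi/2$ exactly when it has even cells. For instance, a product of $k$ even-dimensional spheres has $s=2^{k-1}$.
\end{ex}

\begin{ex}
Proposition~\ref{prop:handlebody} also applies to manifolds which are not spin. Let $X$ have even cells and $TX\otimes\CC$ trivial, and let $X_0$ be the complement of an open disc. By Smale's theorem on minimal handle decompositions, $X_0\times[0,1]$ is an even handlebody. Hence $s(X\#(-X))=\chi(X)-1$.
\end{ex}

In the proof of Theorem~\ref{thm:main} for stably parallelizable manifolds, the bound on the dimension is essential only in Lemma~\ref{lem:linear}. That lemma fails for $n=10$, because $J$ is not onto in the $9$-stem.

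\begin{question}
Let $L$ be stably parallelizable of dimension $n\geq10$, with $s(L)=\chi(L)/2$. Must $L$ bound a parallelizable manifold?
\end{question}

\begin{question}
Can a manifold which is not spin have $s(L)=\chi(L)/2$ and torsion of odd order in its homology?
\end{question}

\end{document}
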